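\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{Petrovsky's inequality, patchworking along a conic,\\ and maximal curves of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Once a line at infinity is chosen, the bounded ovals of a real plane curve of odd degree $m$ fall into two classes, according to the sign of the affine equation on their inner side. By the inequalities of Harnack and Petrovsky, each class contains at most $\frac{7}{16}m^2+O(m)$ ovals, while the analogy with Ragsdale's conjecture suggests $\frac38m^2+O(m)$. In every odd degree we construct a maximal curve with at least $\frac7{16}m^2-6m$ ovals in one class. This solves the Ragsdale problem for maximal curves of odd degree, up to a linear term.
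\end{abstract}

\medskip

{\bf MSC-2020 classification:} Primary 14P25, Secondary 14H50, 14M25

\section{Introduction}

By a {\it curve} of degree $m$ we mean a non-singular real algebraic curve in the projective plane. According to A.~Harnack \cite{Har}, its real part has at most $g+1$ connected components, where $g=(m-1)(m-2)/2$, and this bound is attained in every degree. The curves attaining it are called {\it maximal}, or {\it $M$-curves}. The two-sided components are called {\it ovals}. There is exactly one one-sided component if $m$ is odd, and none if $m$ is even.

For even $m$, the ovals are divided into two classes by the sign of the equation on their inner side. These are the even and the odd ovals. V.~Ragsdale \cite{Rag} conjectured bounds of the form $\frac38m^2+O(m)$ for the size of each class. I.~Petrovsky \cite{Pet} proved a bound of this form for the {\it difference} of the two sizes. He also treated odd degrees, where the two classes are defined after a choice of the line at infinity. For either parity, the inequalities of Harnack and Petrovsky leave room for $\frac7{16}m^2+O(m)$ ovals in one class. The {\it Ragsdale problem} is to find the true maximum.

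I.~Itenberg \cite{It} showed that the coefficient $\frac38$ can be exceeded, and E.~Brugall\'e \cite{Br} showed that $\frac7{16}$ is asymptotically attained. These constructions do not give $M$-curves, and maximality is a serious constraint here. B.~Haas \cite{Haas} proved that the $M$-curves of even degree obtained by primitive combinatorial patchworking satisfy Ragsdale's bounds up to an additive constant. A.~Demory \cite{Dem} recently removed the primitivity assumption. We have not found in the literature, for either parity of the degree, a family of $M$-curves that exceeds the coefficient $\frac38$.

In this paper we solve the Ragsdale problem for $M$-curves of odd degree, up to a linear term: the maximum is $\frac7{16}m^2+O(m)$. Thus the odd degree counterpart of Ragsdale's conjecture fails for $M$-curves, asymptotically by the largest amount that the classical inequalities allow. We do not determine the linear term, and we prove nothing about $M$-curves of even degree, the setting of Ragsdale's own formulation.

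The proof uses O.~Viro's patchworking \cite{Viro}. The idea of tiling a Newton polygon with pieces made from reducible trigonal curves is taken from Brugall\'e \cite{Br}, who builds on work of S.~Orevkov. Our Lemma \ref{lem-block} is an elementary variant of his building block, and the real-rooted polynomial $P-bs$ in its proof plays the role of his polynomial $a_1b+a_2$. The new point is an assembly in which no oval is lost. We place the pieces in a neighborhood of a conic, a setting that goes back to D.~Hilbert \cite{Hil} and was combined with patchworking by B.~Chevallier \cite{Ch}. The Newton polygon is then a trapezoid, and {\it both} of its lateral sides correspond to the line at infinity. This lets every piece stretch across the whole polygon while its ovals keep the required signs.

Section \ref{sec-theorem} contains the precise statement and its proof. In Section \ref{sec-line} we show that a single $M$-curve realizes all values of Petrovsky's difference, except possibly $O(m)$ of them at the ends of the admissible range.

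\section{Theorem on maximal curves}\label{sec-theorem}

\subsection{Main statement}\label{sec-main}

Let $C=\{F=0\}$ be a curve of odd degree $m=2k+1$, and let $L=\{\ell=0\}$ be a real line. The form $\ell F$ has even degree, so its sign is well defined on $\RP^2$. An oval of $C$ disjoint from $L$ is said to have {\it sign} $+$ or $-$ according to the sign of $\ell F$ at the nearby points of the disk that it bounds. Denote by $p(F,\ell)$ and $n(F,\ell)$ the numbers of ovals of sign $+$ and $-$. Replacing $\ell$ with $-\ell$ exchanges these numbers. Put
$$\pi(m)=\max p(F,\ell)=\max n(F,\ell),$$
where the maximum is taken over all $M$-curves of degree $m$ and all real lines.

\begin{theorem}\label{th-main}
For every odd $m\ge3$, one has
\begin{equation}\label{eq-main}
\frac{7m^2}{16}-6m\ \le\ \pi(m)\ \le\ \frac{7m^2-4m+13}{16}.
\end{equation}
\end{theorem}

The upper bound is classical. Petrovsky's inequality \cite{Pet} says that the numbers $p$ and $n$ of even and odd ovals of a curve of degree $2d$ satisfy $|p-n|\le\frac32d(d-1)+1$. Perturb $\ell F$ into the equation of a non-singular curve of degree $2k+2$. The ovals of $C$ disjoint from $L$ persist, and ovals of equal sign become ovals of equal parity. Together with Harnack's inequality, this gives
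$$p(F,\ell)\le\frac12\Big(k(2k+1)+1+\frac32k(k+1)+1\Big)=\frac{7m^2-4m+13}{16}.$$
The rest of the section is devoted to the lower bound.

\subsection{Patchworking}\label{sec-patch}

A real polynomial $f(x,y)$ with Newton polygon $\Delta$ is {\it non-degenerate} if $f$ and its truncations to the sides of $\Delta$ have no critical points on their zero sets in $(\C^*)^2$. The moment map identifies each open quadrant of $\R^2$ with the interior of a copy of $\Delta$. The {\it chart} of $f$ consists of these four copies, together with the closure of the image of $\{f=0\}$ and the sign of $f$ on its complement. The points of the curve on a side of a copy correspond to the real branches of the truncation of $f$ to that side.

We use the following form of Viro's theorem \cite{Viro}.

\medskip

{\it Let $\Delta$ be subdivided into lattice polygons $\Delta_1,\dots,\Delta_s$, which are the linearity domains of a convex piecewise linear function $\nu$. Let $f_1,\dots,f_s$ be non-degenerate real polynomials with these Newton polygons, whose truncations to common faces agree. Denote their coefficients by $a_{ij}$. Then, for small $t>0$, the polynomial $\sum a_{ij}t^{\nu(i,j)}x^iy^j$ is non-degenerate. Its chart is the union of the charts of $f_1,\dots,f_s$, up to a homeomorphism preserving each copy of $\Delta$ and each of its faces.}

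\medskip

The theorem also describes the curve in the real toric surface associated with $\Delta$, which is glued from the four copies. In particular, if $\Delta$ has a side on the vertical axis, an arc crossing the line $x=0$ is a union of arcs of the chart glued along that side.

\subsection{Construction of blocks}\label{sec-blocks}

For positive integers $N<3n$, let $\Pi(N,n)$ be the convex quadrangle with vertices
$$(0,0),\quad(N,0),\quad(2n,1),\quad(0,3).$$
It has $3n-2$ interior lattice points. We call $[(2n,1),(0,3)]$ its {\it upper side} and $[(N,0),(2n,1)]$ its {\it right side}. Their lattice lengths are $2$ and $1$.

\begin{definition}\label{def-block}
A block of type $(N,n)$ is a non-degenerate real polynomial $f$ with Newton polygon $\Pi(N,n)$ that has the following properties.
\begin{enumerate}
\item[{\rm(B1)}] The truncation to the upper side is $y(y-\alpha_1x^n)(y-\alpha_2x^n)$, with real $\alpha_1,\alpha_2$ and $\alpha_2/\alpha_1>1$. The number $\alpha_2/\alpha_1$ is called the ratio of the block.
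\item[{\rm(B2)}] The polynomial $c(x)=f(x,0)$, called the base of the block, has $N$ real roots. Any two consecutive roots are joined by an arc of $\{f=0\}$ whose interior lies in the half-plane $\{y\,c(x_0)<0\}$, where $x_0$ is a point between these roots.
\item[{\rm(B3)}] The curve $\{f=0\}$ has $3n-2$ ovals contained in the open quadrants.
\item[{\rm(B4)}] The two branches $y\sim\alpha_ix^n$, $x\to+\infty$, are the ends of an arc contained in an open quadrant.
\item[{\rm(B5)}] For $x\to-\infty$, the branch $y\sim\alpha_1x^n$ and the branch corresponding to the right side are the ends of an arc contained in an open quadrant.
\end{enumerate}
An oval in {\rm(B3)} is said to be marked if $xyf<0$ on its inner side.
\end{definition}

\begin{lemma}\label{lem-block}
For every $n\ge5$ there is a block of type $(2n+4,n)$ with $3n-2$ marked ovals whose base has $n+4$ positive roots.
\end{lemma}

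{\bf Proof.}
Take a monic polynomial $s$ of degree $n$ with roots $\sigma_1<\dots<\sigma_n<0$. Take a polynomial $P$ of degree $n+4$ with distinct positive roots and $P(0)>0$.

There is a polynomial $b$ of degree $n$ such that $b(0)=0$ and
$$R=P-bs$$
has $2n$ distinct positive roots. Indeed, starting from $P$, subtract the terms $b_ix^is$ successively for $i=5,\dots,n$. Each step raises the degree by one. If $b_i\ne0$ is small enough and has the appropriate sign, the old roots remain simple and positive, and the new root is large and positive. Notice that $P$ and $R$ are positive for $x\le0$.

For a small $\eps>0$, put
$$a=s+\eps b,\qquad h=y^2-ay+\eps P,\qquad f_0=(y-s)\,h.$$
The Newton polygon of $f_0$ is $\Pi(2n+4,n)$. Denote by $S$ the graph $y=s(x)$ and by $H$ the curve $h=0$. We have
\begin{equation}\label{eq-h}
h(x,0)=\eps P,\qquad h(x,s)=\eps R,\qquad h(x,a/2)=-D/4,
\end{equation}
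where $D=a^2-4\eps P$.

The discriminant $D$ has degree $2n$ and tends to $s^2$ as $\eps\to0$. Moreover,
$$D(\sigma_i)=\eps^2b(\sigma_i)^2-4\eps P(\sigma_i)<0.$$
Hence $D$ has $2n$ simple real roots, and it is negative exactly on $n$ short intervals around the points $\sigma_i$. So $H$ is non-singular. Its real part consists of $n-1$ ovals, an unbounded arc $H_-$ on the left, and an unbounded arc $H_+$ on the right.

We claim that $|\eps b|<|s|$ wherever $D\ge0$. Outside fixed small neighborhoods of the points $\sigma_i$, this holds because $b/s$ is bounded. Inside them, $D\ge0$ gives $|s|\ge2\sqrt{\eps P}-\eps|b|>\eps|b|$. Consequently, $a/2$ lies strictly between $0$ and $s$ whenever $D\ge0$. Using (\ref{eq-h}), we obtain the following picture.
\begin{itemize}
\item Over $x\le0$, the real part of $H$ lies strictly between the axis $y=0$ and the graph $S$. This applies to $H_-$ and to the $n-1$ ovals. Inside these ovals, $x$, $h$, and $y(y-s)$ are negative, so $xyf_0<0$.
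\item The arc $H_+$ is the union of two graphs $y_1\le y_2$ with a common left end, and $y_1<s$, $y_2>0$. The function $y_1=\eps P/y_2$ has the sign of $P$. The graph of $y_2$ crosses $S$ transversally over the $2n$ roots of $R$.
\end{itemize}
These $2n$ crossings lie in the quadrant $x,y>0$, and they are the only singular points of the complex curve $f_0=0$. The truncations of $f_0$ to the four sides have simple non-zero roots. In particular, the base is $c=-\eps sP$, and the truncation to the upper side is $y(y-x^n)(y-(1+\eps b_n)x^n)$.

Put $f=f_0+\delta y$, where $\delta>0$ is small. This polynomial is non-degenerate, has base $c$, and satisfies (B1). Between $S$ and the graph of $y_2$ one has $f_0<0$, while $\delta y>0$ at the crossings. So the perturbation separates the regions between these two graphs from one another. The $2n-1$ regions between consecutive crossings yield ovals in the quadrant $x,y>0$, with $f<0$ inside. Together with the ovals of $H$, this gives $3n-2$ marked ovals. The region after the last crossing yields the arc in (B4), and $H_-$ yields the arc in (B5).

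It remains to check (B2). Consecutive roots of $s$ are joined along $S$, where $y$ has the sign of $s$ and $P>0$. Consecutive roots of $P$ are joined along the graph of $y_1$, where $y$ has the sign of $P$ and $s>0$. Finally, starting from $\sigma_n$, the curve follows $S$ up to the first crossing, returns along the graph of $y_2$, and then follows the graph of $y_1$ to the first root of $P$. On this arc $y>0$, and $sP>0$ between its ends. In each case the sign of $y$ is opposite to that of $c=-\eps sP$ between the two roots.
\proofend

The next lemma enlarges a block and adds one oval for each new interior lattice point.

\begin{lemma}\label{lem-ext}
Let $f$ be a block of type $(N,n)$, and let $\rho>1$. Then there is a block of type $(N,n+1)$ and ratio $\rho$ that has the same base as $f$ and at least as many marked ovals.
\end{lemma}

{\bf Proof.}
The substitution $f\mapsto-f(x,-y)$ takes blocks to blocks and preserves the ratio and the marked ovals. So we may assume that $0<\alpha_1<\alpha_2$. Choose $\beta_1>0$, put $\beta_2=\rho\beta_1$, and take $\kappa>2\sqrt{\alpha_1\alpha_2\beta_1\beta_2}$. The polynomial
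$$B(x)=\alpha_1\alpha_2+\kappa x+\beta_1\beta_2x^2$$
has two roots $x_2<x_1<0$. Let $c_N$ be the leading coefficient of the base, and put
\begin{align*}
E(x,z)&=z^2-(\alpha_1+\alpha_2)z+(\beta_1+\beta_2)xz+B(x),\\
f'(x,y)&=x^{2n}y\,E(x,y/x^n),\\
f''(x,y)&=c_Nx^N+x^{2n}y\,B(x).
\end{align*}
The Newton polygons of $f'$ and $f''$ are the triangles spanned by the point $(2n+2,1)$ and, respectively, the upper and the right side of $\Pi(N,n)$. Together with $\Pi(N,n)$ they subdivide $\Pi(N,n+1)$. This subdivision is given by a convex function that vanishes on $\Pi(N,n)$ and is positive at $(2n+2,1)$. The truncations of $f,f',f''$ to common sides agree.

Consider the projective conic $E=0$, and let $T$ be the coordinate triangle of $\RP^2$ given by $x\le0$, $z\ge0$. In suitably scaled homogeneous coordinates that are non-negative on $T$, the form $E$ is
$$X^2+Y^2+Z^2-2\lambda_1YZ-2\lambda_2XZ-2\lambda_3XY,\qquad\lambda_1,\lambda_2,\lambda_3>1.$$
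Its determinant $1-\sum\lambda_i^2-2\lambda_1\lambda_2\lambda_3$ is negative, so the conic is non-singular and $\{E\le0\}$ is a disk. The coordinate lines meet this disk along three disjoint segments, one inside each side of $T$. Hence the conic consists of three arcs cutting off the corners of $T$ and three {\it caps}. Each cap joins the two points on one side of $T$ through the triangle adjacent to that side.

Put $\omega=(-1)^n$. For $x<0$, the variable $z=y/x^n$ has the sign of $\omega y$. The arc in (B5) lies in the quadrant $\{x<0,\ \omega y>0\}$. Therefore the graph
$$y=-c_Nx^{N-2n}/B(x),$$
which is the curve $f''=0$, satisfies $\omega y>0$ over $(x_1,0)$ and over $(-\infty,x_2)$, and $\omega y<0$ over $(x_2,x_1)$.

The polynomials $f'$ and $f''$ are non-degenerate, so we can patchwork $f,f',f''$. The base, the arcs in (B2), and the ovals in (B3) with their signs are preserved. Three new ovals appear in the open quadrants:
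\begin{itemize}
\item the arc (B4) of $f$, closed up by the cap in $\{x>0,\ z>0\}$;
\item the arc (B5) of $f$, closed up by the arc of $f''=0$ over $(x_1,0)$ and the corner arc of the conic joining $(x_1,0)$ to $(0,\alpha_1)$;
\item the arc of $f''=0$ over $(x_2,x_1)$, closed up by the cap in $\{x<0,\ z<0\}$.
\end{itemize}
This proves (B3) for the new polynomial. Its truncation to the upper side is $y(y+\gamma\beta_1x^{n+1})(y+\gamma\beta_2x^{n+1})$ for some $\gamma>0$, which gives (B1) with ratio $\rho$. The third cap, which lies in $\{x>0,\ z<0\}$, gives (B4). The arc of $f''=0$ over $(-\infty,x_2)$ is continued by the corner arc of the conic from $(x_2,0)$ to the point at infinity in the direction $z=-\beta_1x$. Their union gives (B5).
\proofend

\subsection{Assembling the blocks on a cylinder}\label{sec-cylinder}

Let $m=2k+1$, put $W_j=2m-4j$, and consider the trapezoid
$$\Delta=\{(i,j)\in\R^2\ :\ 0\le j\le k,\ 0\le i\le W_j\}.$$
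Its top side has length $2$. The number of its interior lattice points is
\begin{equation}\label{eq-interior}
\sum_{j=1}^{k-1}(W_j-1)=(k-1)(2k+1)=g-1.
\end{equation}

Let $\varphi=\sum_j g_j(x)y^j$ have Newton polygon $\Delta$. Regard $g_j$ as a binary form of even degree $W_j$ in $(\xi,\zeta)$, where $x=\xi/\zeta$. Then $\varphi$ defines a function
$$\Phi=\sum_{j=0}^k g_j(\xi,\zeta)\,\eta^j$$
on the cylinder ${\mathcal Z}=\big(\{\xi^2+\zeta^2=1\}/\pm1\big)\times\R$. One has $\Phi=\zeta^{2m}\varphi(\xi/\zeta,\eta/\zeta^4)$, so $\Phi$ and $\varphi$ have the same sign. The lateral sides of $\Delta$ correspond to the generators $x=0$ and $x=\infty$ of the cylinder. Along each of them, the copies of $\Delta$ with the same sign of $y$ are glued together.

The exchange of $\xi$ and $\zeta$ acts on polynomials by
$$\iota\varphi(x,y)=x^{2m}\varphi(1/x,\,y/x^4),$$
and on $\Delta$ by $(i,j)\mapsto(W_j-i,j)$. It preserves the signs of $x$, of $y$, and of the polynomial.

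\begin{proposition}\label{prop-cylinder}
For every odd $m\ge17$ there is a non-degenerate real polynomial $\varphi$ with Newton polygon $\Delta$ such that
\begin{enumerate}
\item[{\rm(1)}] the curve $\{\Phi=0\}\subset{\mathcal Z}$ is compact and has at least $g$ components;
\item[{\rm(2)}] at least $\frac7{16}m^2-6m$ of these components are ovals that lie in open quadrants and have $x\varphi<0$ on their inner side.
\end{enumerate}
\end{proposition}

{\bf Proof.}
Put
$$r_e=4e+1,\qquad n_e=m-4-8e,$$
and let $q\ge1$ be the largest integer with $n_q\ge5$. Then $n_q\le11$ and $r_q\le k-3$. Notice that
$$W_{r_e+1}=2n_e,\qquad W_{r_e}=2n_e+4,\qquad W_{r_e-1}=2(n_e+4).$$

Cut $\Delta$ along the horizontal segments at the heights $r_0,\dots,r_q$ and $r_q+1,\dots,k-1$. We call these segments {\it walls}. For $0\le e<q$, cut the strip between the heights $r_e$ and $r_{e+1}$ along a {\it diagonal}. For even $e$ this is the segment
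$$[(0,\,r_e+3),\ (W_{r_e+1},\,r_e+1)],$$
and for odd $e$ it is the image of this segment under $\iota$. The walls and the diagonals are pairwise disjoint chords of $\Delta$. So the subdivision is given by a convex function, namely the sum of the absolute values of affine equations of the chords.

\smallskip

{\it The quadrangles adjacent to the diagonals.}
For $0\le e\le q$, let $f_e$ be a block of type $(2n_e+4,n_e)$ given by Lemma \ref{lem-block}. For $e\ge1$, apply Lemma \ref{lem-ext} four times to $f_e$. We obtain a block $\widetilde f_e$ of type $(2n_e+4,n_e+4)$ with the same base as $f_e$, with at least $3n_e-2$ marked ovals, and with the same ratio as $f_{e-1}$. For even $e$, assign the polynomials
\begin{equation}\label{eq-halves}
y^{r_e}f_e(x,y)\quad(e<q),\qquad y^{r_e}\widetilde f_e(x,1/y)\quad(e>0)
\end{equation}
to the quadrangles above and below the wall at height $r_e$. For odd $e$, assign their images under $\iota$. These polynomials have the required Newton polygons, and they agree on the walls.

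The two truncations to a diagonal are trinomials. In both, the extreme coefficients are positive and the two roots have the same ratio. The extreme monomials have even degree in $y$, and the middle one has odd degree. Hence one truncation is taken to the other by a transformation
$$\psi(x,y)\mapsto\lambda\,\psi(x,\mu y),\qquad\lambda>0,\quad\mu\in\R\setminus\{0\}.$$
For $e=1,\dots,q$ in turn, apply such a transformation simultaneously to the polynomials attached to the wall at height $r_e$. We can thus make all the truncations agree.

Write $g_r(x)y^r$ for the truncation to the wall at height $r=r_e$. The roots of $g_r$ divide $\RP^1$ into $W_r$ intervals. Let $K_r$ be the union of the $W_r-1$ closed intervals that correspond to the intervals in (B2). Since $r$ is odd, the following two facts hold for the polynomials (\ref{eq-halves}). They are preserved by $\iota$ and by the above transformations.
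\begin{enumerate}
\item[(a)] On the inner side of a marked oval, the product of the polynomial and $x$ is negative.
\item[(b)] In each quadrangle adjacent to the wall at height $r$, the ends of each interval of $K_r$ are joined by an arc. On this arc, the sign of $y$ is opposite to the sign of $g_r$ on the interval.
\end{enumerate}

\smallskip

{\it The strips of height one.}
To the remaining strip between the heights $j$ and $j+1$, where $j=0$ or $r_q\le j<k$, we assign $y^j(g_j+yg_{j+1})$. Its real curve is the graph $y=-g_j/g_{j+1}$. The forms not yet defined are chosen as follows.

Put $g_0=1+x^{2m}$. Then (b) also holds in the bottom strip. For $j=r_q,\dots,k-2$ in turn, choose a closed arc $K_{j+1}\subset\RP^1\setminus\{0,\infty\}$ disjoint from $K_j$. Let $g_{j+1}$ have $W_{j+1}$ simple roots in $K_{j+1}$, including its two ends. Finally, put $g_k=\pm(1+x^2)$. Each $g_{j+1}$ has constant sign on $K_j$, and $g_j$ has constant sign on $K_{j+1}$ for $j\le k-2$. So we can fix the signs successively in such a way that
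$$g_{r_q+1}>0\ \text{ on }K_{r_q},\qquad g_{j-1}g_{j+1}>0\ \text{ on }K_j\quad(r_q<j<k).$$
The polynomials of the strips are non-degenerate, because consecutive forms have simple roots and no common root. By the choice of signs, for each wall at height $j$ and each interval of $K_j$, the two arcs joining its ends in the adjacent polygons have the same sign of $y$.

\smallskip

{\it Counting the components.}
Let $\varphi$ be the result of patchworking all these polynomials. Its curve in ${\mathcal Z}$ is non-singular. It is compact, since the coefficient of $y^k$ has no zeros on $\RP^1$. The glued chart contains the following pairwise distinct closed components.
\begin{itemize}
\item Each quadrangle adjacent to a diagonal contains, by (B3), as many ovals as it has interior lattice points.
\item Each diagonal has one interior lattice point and yields one oval. Indeed, its truncation has exactly two branches with $x>0$. By (B4), they are joined by an arc in each of the two adjacent quadrangles.
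\item The wall at height $j$ has $W_j-1$ interior lattice points and yields $W_j-1$ components, one for each interval of $K_j$.
\end{itemize}
The strips of height one have no interior lattice points. So, by (\ref{eq-interior}), we have listed $g-1$ components. None of them contains the arc of the bottom strip lying over $\RP^1\setminus K_1$. This proves (1).

By (a), the marked ovals satisfy the condition in (2). Furthermore, $K_{r_e}$ contains $n_e+3$ intervals lying in $\{0<x<\infty\}$. The component corresponding to such an interval is an oval in an open quadrant with $x>0$. To see this, notice that the arcs of $f_e$ over these intervals lie over the intervals themselves, by the proof of Lemma \ref{lem-block}. The same is true in the strips, and Lemma \ref{lem-ext} does not change the quadrant containing an arc. In the chart, the segment of the wall between the two points of this oval lies inside the oval and meets the curve only at its ends. On this segment the polynomial has the sign of $y^{r_e}g_{r_e}$, which is negative by (b). So these ovals also satisfy the condition in (2).

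Thus the number of ovals as in (2) is at least
\begin{align*}
&\sum_{e=0}^{q-1}(3n_e-2)+\sum_{e=1}^{q}(3n_e-2)+\sum_{e=0}^{q}(n_e+3)\\
&\qquad=7\sum_{e=0}^qn_e-(q+1)-3n_0-3n_q+4.
\end{align*}
The identity $16n_e=(n_e+4)^2-(n_e-4)^2$ gives
$$16\sum_{e=0}^q n_e=m^2-(n_q-4)^2.$$
Since $n_0=m-4$, $5\le n_q\le11$, and $q+1\le m/8$, the number in question is at least
$$\frac{7m^2}{16}-\frac{25m}{8}-39\ \ge\ \frac{7m^2}{16}-6m.$$
\proofend

\subsection{Proof of Theorem \ref{th-main}}

The upper bound was proved in Section \ref{sec-main}. For $m\le13$ the lower bound in (\ref{eq-main}) is negative. For $m=15$ it is less than $9$, whereas a line misses at least $84$ of the $91$ ovals of any $M$-curve, and at least half of those have the same sign. So let $m\ge17$, and let $\Phi=\sum g_j(\xi,\zeta)\eta^j$ be given by Proposition \ref{prop-cylinder}.

Let $(u:v:w)$ be homogeneous coordinates in the plane, and put
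$$Q=uv-w^2,\qquad\ell=w.$$
The binary form $g_j$ has degree $2(m-2j)$. Hence there is a real form $G_j(u,v,w)$ of degree $m-2j$ with $G_j(\xi^2,\zeta^2,\xi\zeta)=g_j(\xi,\zeta)$. For $t>0$, consider the form of degree $m$
$$F_t=\sum_{j=0}^kt^{-j}Q^jG_j.$$

The formula
$$(u,v,w)=(\xi^2+\tau,\ \zeta^2+\tau,\ \xi\zeta),\qquad\xi^2+\zeta^2=1,\quad|\tau|<\tfrac12,$$
parametrizes an annular neighborhood of the real conic $Q=0$, because it gives $u+v=1+2\tau$ and $(u-v)^2+4w^2=1$. In these coordinates, $Q=\tau+\tau^2$ and $\ell=\xi\zeta$. Substituting $\tau=t\eta$, we get
$$F_t=\sum_{j=0}^k(\eta+t\eta^2)^j\,G_j(\xi^2+t\eta,\ \zeta^2+t\eta,\ \xi\zeta).$$
As $t\to0$, this function converges to $\Phi$, together with its derivatives, uniformly on compact subsets of ${\mathcal Z}$.

Zero is a regular value of $\Phi$, and $\{\Phi=0\}$ is compact. So, for small $t$, the curve $F_t=0$ has at least $g$ smooth components in the annulus. They persist when $F_t$ is replaced with a nearby real form $F$ defining a non-singular curve. All of them are two-sided. Since $m$ is odd, the curve $F=0$ also has a one-sided component, and it is therefore an $M$-curve.

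The ovals in Proposition \ref{prop-cylinder}(2) bound disks in ${\mathcal Z}$ on which $\xi\zeta\ne0$. The function $\ell=\xi\zeta$ has the sign of $x$. Hence these ovals give ovals of $F=0$ that are disjoint from $L$ and have sign $-$. We conclude that $n(F,\ell)\ge\frac7{16}m^2-6m$.
\proofend

\section{Variation of the line}\label{sec-line}

Petrovsky's inequality for odd degree \cite{Pet} confines the difference $p(F,\ell)-n(F,\ell)$ to an interval with ends $\pm\frac38m^2+O(m)$. Up to the linear term, maximality imposes no further condition on this difference.

\begin{corollary}\label{cor-range}
For every odd $m\ge3$ there is an $M$-curve $\{F=0\}$ of degree $m$ with the following property. Each integer $d$ with $|d|\le\frac38m^2-11m$ is equal to $p(F,\ell)-n(F,\ell)$ for some real linear form $\ell$.
\end{corollary}

{\bf Proof.}
Take an $M$-curve $C=\{F=0\}$ and a form $\ell_0$ with $p(F,\ell_0)\ge\frac7{16}m^2-6m$. This inequality survives a small change of $\ell_0$, so we may assume that the line $\ell_0=0$ is transversal to $C$. The curve has $g$ ovals, and hence
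$$p(F,\ell_0)-n(F,\ell_0)\ \ge\ 2p(F,\ell_0)-g\ \ge\ \frac38m^2-11m.$$

Choose a real point of this line that lies neither on $C$ nor on any of its finitely many bitangents. Rotate the line about this point through a half-turn, so that the form moves continuously from $\ell_0$ to $-\ell_0$. An oval keeps its sign as long as it is disjoint from the line. It starts or ceases to meet the line only at a moment of tangency, and at such a moment only one oval is involved. Thus $p-n$ changes by steps of at most $1$. Its final value is opposite to the initial one, so it takes every integer value in between.
\proofend

\begin{remark}
{\rm The line $L$ in the proof of Theorem \ref{th-main} meets at least $q+1$ different ovals, one for each of the walls at the heights $r_0,\dots,r_q$. So the pair $(C,L)$ is not in the position used in Harnack's construction to pass from an $M$-curve of degree $m$ to an $M$-curve of degree $m+1$. This is why our argument gives no statement about $M$-curves of even degree.}
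\end{remark}

\end{document}
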